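\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Theta-nulls on Hurwitz spaces of odd covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

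\begin{abstract}
A cover of the projective line with odd ramification indices carries a canonical theta characteristic. Answering a question of Fried, we determine the components of the Hurwitz spaces of $3$-cycles along which its theta-null vanishes identically, both for covers of degree $n\geq 5$ and for their Galois closures. For an arbitrary monodromy group we find an obstruction to non-vanishing which refines Serre's parity invariant, and show that it is the only obstruction when there are sufficiently many branch points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A finite cover $f\colon X\rightarrow \PP^1$ of smooth complex projective curves is said to be \emph{odd} if all its ramification indices are odd. Its ramification divisor $R_f$ is then divisible by two, and by the Hurwitz formula the line bundle
\begin{equation}\label{eq:eta}
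\eta_f:=\cO_X\bigl(\tfrac12 R_f\bigr)\otimes f^*\cO_{\PP^1}(-1)
\end{equation}
is a theta characteristic on $X$. In this way each Hurwitz space of odd covers comes with a map to a moduli space of spin curves. The parity of $\eta_f$ is constant on every component. Where it is even, one can evaluate the corresponding theta function at the origin. By Riemann's theorem, the resulting \emph{theta-null} vanishes at $f$ precisely when $H^0(X,\eta_f)\neq 0$. The purpose of this paper is to decide when it vanishes along an entire component.

\vskip 3pt

The parity of $\eta_f$ was computed by Serre \cite{Se}, see also \cite{EKV}. Suppose that $X$ is connected, that $f$ has degree $n$, and let $g_1,\ldots,g_r\in A_n$ be its branch cycles, so that $g_1\cdots g_r=1$. Each $g_i$ has a unique lift $\widehat g_i\in \mathrm{Spin}_n$ of odd order, and the sign $\epsilon(f):=\widehat g_1\cdots \widehat g_r\in\{\pm1\}$ is called the \emph{lifting invariant} of $f$. Writing $e_x$ for the ramification index at $x\in X$, one has
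\begin{equation}\label{eq:serre}
(-1)^{h^0(X,\eta_f)}=\epsilon(f)\cdot(-1)^{\sum_{x}(e_x^2-1)/8}.
\end{equation}
The condition $h^0(X,\eta_f)=0$ is also the one for the existence of the Szeg\H{o} kernel of $\eta_f$. Such kernels give explicit solutions of Riemann--Hilbert problems with permutation monodromy, see \cite{Ko}.

\vskip 4pt

Among odd covers, the role of simply branched covers is played by those whose branch cycles are all $3$-cycles. Such a cover has monodromy group $A_n$ and genus $g=r-n+1$. For $n\geq 5$, Fried \cite{Fr2} showed that the components of their Hurwitz space are distinguished by the lifting invariant. Both signs occur when $r\geq n$, whereas only $\epsilon=(-1)^r$ occurs when $r=n-1$. We denote these components by $\cH_{n,r}^{\epsilon}$. He proved the same statement for the \emph{inner} Hurwitz space, which parametrizes the Galois closures $\widehat f\colon \widehat X\rightarrow \PP^1$ together with the action of $A_n$. We denote its components by $\widehat{\cH}_{n,r}^{\epsilon}$. Note that $\widehat f$ is again an odd cover, and that by (\ref{eq:serre}) the theta characteristic $\eta_f$ is even exactly when $\epsilon=(-1)^r$.

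\vskip 3pt

In \cite[Section 6]{Fr2} the theta-nulls of $\eta_f$ and $\eta_{\widehat f}$ are used to produce automorphic functions on these spaces, and the problem is raised of deciding whether they are non-zero. This is shown there for $\eta_f$ when $g=1$ or $n\geq 12g+4$, using that the Hurwitz space then dominates the moduli space of curves \cite{FKK, AP}. For further results on dominance we refer to \cite{MV, FMNP}. Since dominance forces $n\geq 2g+1$, for a given $n$ this approach can reach only finitely many values of $r$, and it does not apply to the inner spaces. Our first result settles the problem for covers of degree $n$.

\begin{theorem}\label{thm:absolute}
Let $n\geq 5$ and $r\geq n-1$. For a general cover $[f\colon X\rightarrow \PP^1]\in \cH_{n,r}^{\epsilon}$ one has
$$
h^0(X,\eta_f)=\begin{cases} 0 & \mbox{if } \epsilon=(-1)^r,\\ 1 & \mbox{otherwise.}\end{cases}
$$
In particular, the theta-null is non-zero on every component on which $\eta_f$ is even.
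\end{theorem}

For the Galois closures the answer is different: the theta characteristic is almost always even, but its theta-null survives on only one of the four types of components.

\begin{theorem}\label{thm:inner}
Let $n\geq 5$ and $r\geq n-1$. On $\widehat{\cH}_{n,r}^{\epsilon}$ the theta characteristic $\eta_{\widehat f}$ is even as soon as $n\geq 6$ or $\epsilon=+1$. One has $h^0(\widehat X,\eta_{\widehat f})=0$ at a general point of $\widehat{\cH}_{n,r}^{\epsilon}$ if and only if $r$ is even and $\epsilon=+1$.
\end{theorem}

\subsection*{Theta-nulls for an arbitrary monodromy group.}
The vanishing in Theorem \ref{thm:inner} is an instance of a general obstruction. Let $G$ be a finite group acting transitively on $n$ letters, the regular action corresponding to Galois covers. We fix a set $C\subseteq G\setminus\{1\}$ of elements of odd order which generates $G$ and is closed under conjugation and inversion. For $h\in C$, the permutation matrix of $h$ can be written uniquely as $\exp\bigl(2\pi i A(h)\bigr)$, with $A(h)$ diagonalizable and having its eigenvalues in the interval $(-\frac12,\frac12)$. The matrices $A(h)$ generate the Lie algebra of a connected reductive group $H\subseteq \mathrm{SO}_n(\bC)$. Let $\widetilde H$ be its universal cover. To a tuple $\bg=(g_1,\ldots,g_r)\in C^r$ with product one we attach the element
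\begin{equation}\label{eq:obstruction}
o(\bg):=\exp_{\widetilde H}\bigl(2\pi i A(g_1)\bigr)\cdots \exp_{\widetilde H}\bigl(2\pi i A(g_r)\bigr)\in \mathrm{Ker}\bigl\{\widetilde H\rightarrow H\bigr\}=\pi_1(H).
\end{equation}
Recall that every element of $\pi_1(H)$ is represented by a \emph{minuscule} cocharacter of $H$, that is, one whose pairing with each root is $0$ or $\pm 1$. This cocharacter is unique up to conjugation.

\begin{theorem}\label{thm:general}
Suppose that $\bg$ generates $G$, and let $f\colon X\rightarrow \PP^1$ run through the covers of degree $n$ in the Hurwitz component determined by $\bg$.

\vskip 3pt

\noindent (1) If $o(\bg)\neq 1$, then $H^0(X,\eta_f)\neq 0$ for every $f$.

\vskip 3pt

\noindent (2) There is a constant $N$, depending only on $G$, such that if every conjugacy class contained in $C$ appears at least $N$ times in $\bg$, then for a general $f$ one has
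$$h^0(X,\eta_f)=\sum_{i=1}^n \max(\mu_i,0).$$
Here $\mu_1,\ldots,\mu_n$ are the weights on $\bC^n$ of a minuscule cocharacter representing $o(\bg)$. In particular, on such a component the theta-null is non-zero if and only if $o(\bg)=1$.
\end{theorem}

The parity of $\eta_f$ is the image of $o(\bg)$ under a homomorphism $\pi_1(H)\rightarrow \bZ/2\bZ$. The invariant $o(\bg)$ carries more information than the parities of all intermediate covers taken together. In Remark \ref{rem:hesse} we give components with arbitrarily many branch points on which all these parities are even, while the theta-null vanishes because of an obstruction of order three.

\vskip 3pt

Theorems \ref{thm:absolute} and \ref{thm:general} are statements about the generic splitting type of vector bundles on $\PP^1$. They can be compared with Ballico's theorem \cite{Ba} that a general simply branched cover has balanced scrollar invariants. The degeneration we use, in which two branch points with inverse monodromies collide, is the one underlying Fried's Harbater--Mumford components \cite{Fr1}. Together with the classification of components, it suffices for Theorems \ref{thm:absolute} and \ref{thm:inner}. For Theorem \ref{thm:general} we first move the existing branch points. As is known from the theory of isomonodromic deformations \cite{Bol, BHH, LL}, this bounds the gaps in the splitting type, which is not enough to determine it. We then create new pairs of branch points. If the bundle does not become more balanced in the process, its cotangent vectors are orthogonal to the matrices $A(h)$. The main point is that this condition can be differentiated along further pairs, and yields orthogonality to all iterated brackets of these matrices.

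\begin{question}
Does the formula in Theorem \ref{thm:general} (2) compute $h^0(\widehat X,\eta_{\widehat f})$ at a general point of $\widehat{\cH}_{n,r}^{\epsilon}$ for every $r\geq n-1$?
\end{question}

\section{Odd covers and principal bundles on the projective line}

Throughout the paper $G$ and $C$ are as in the Introduction, and $\omega$ denotes the canonical bundle of $\PP^1$.

\subsection{Hurwitz spaces.}
By a \emph{$G$-cover} we mean a Galois cover $f\colon X\rightarrow \PP^1$ with group $G$ whose local monodromies lie in $C$. It will be important to allow $X$ to be disconnected. After choosing a base point, a point of $X$ above it and a standard system of loops around the branch points, a $G$-cover is described by a tuple $\bg=(g_1,\ldots,g_r)\in C^r$ with $g_1\cdots g_r=1$. The curve $X$ is connected if and only if $\bg$ generates $G$.

The irreducible components of the Hurwitz space of $G$-covers with $r$ branch points correspond to the orbits of such tuples under the braid group and simultaneous conjugation, see \cite{FV}. We write $\cH(\bg)$ for the component determined by $\bg$. Every cover in $\cH(\bg)$ is described by $\bg$ itself for suitable choices. The empty tuple corresponds to the trivial $G$-cover.

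\begin{definition}
For $h\in C$ we set $\bg*h:=(g_1,\ldots,g_r,h,h^{-1})$. A tuple of the form $\bg*h_1*\cdots*h_k$ is called a \emph{stabilization of $\bg$ by $k$ pairs}.
\end{definition}

\subsection{The bundles attached to a $G$-cover.}\label{subsec:bundles}
Let $\rho\colon G\rightarrow \mathrm{GL}(V)$ be a complex representation. For $h\in C$, let $A(h)\in \End(V)$ be the diagonalizable endomorphism with eigenvalues in $(-\frac12,\frac12)$ such that $\exp\bigl(2\pi iA(h)\bigr)=\rho(h)$. It exists because $h$ has odd order. It is a polynomial in $\rho(h)$ and satisfies $A(h^{-1})=-A(h)$. Since the eigenvalues of $A(h)$ are rational, $\exp\bigl(\bC\cdot A(h)\bigr)$ is an algebraic torus. We let $H=H_{\rho}\subseteq \mathrm{GL}(V)$ be the group generated by these tori, for $h\in C$. It contains $\rho(G)$ and preserves every subrepresentation of $V$.

\begin{lemma}\label{lem:group}
The group $H$ is a connected reductive algebraic group. Its Lie algebra $\fh$ is generated by the endomorphisms $A(h)$, and the form $(B,B')\mapsto \tr(BB')$ is non-degenerate on $\fh$. If $\rho$ is orthogonal, then $H\subseteq \mathrm{SO}(V)$.
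\end{lemma}

\begin{proof}
A group generated by connected algebraic subgroups is algebraic and connected, and in characteristic zero its Lie algebra is generated by their Lie algebras \cite[\S 2 and \S 7]{Bor}. The endomorphisms $A(h)$ are self-adjoint for a $G$-invariant Hermitian product. Hence $H$ and $\fh$ are stable under taking adjoints. This implies that $H$ is reductive and, as $\tr(BB^*)>0$ for $B\neq 0$, that the trace form is non-degenerate on $\fh$. Finally, an invariant symmetric form pairs the eigenspaces of $\rho(h)$ belonging to inverse eigenvalues. On these $A(h)$ acts by opposite scalars, so $A(h)$ is skew.
\end{proof}

We define $o(\bg)=o_{\rho}(\bg)\in \pi_1(H)$ by the formula (\ref{eq:obstruction}). It is multiplicative under concatenation of tuples, and
\begin{equation}\label{eq:o_stable}
o(\bg*h)=o(\bg).
\end{equation}

\vskip 3pt

To a $G$-cover $f\colon X\rightarrow \PP^1$ we attach the vector bundle
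$$E_{\rho}(f):=\Bigl(f_*\cO_X\bigl(\tfrac12R_f\bigr)\otimes V\Bigr)^G$$
on $\PP^1$. Its local sections are the $V$-valued meromorphic functions $s$ on $X$ with poles bounded by $\frac12R_f$, such that $s(\gamma x)=\rho(\gamma)s(x)$ for all $\gamma\in G$. Away from the branch points, each local sheet of $f$ gives a trivialization of $E_{\rho}(f)$, which we call a \emph{flat frame}.

Near a ramification point of index $e$ choose coordinates such that $f$ is given by $z=u^e$ and the local monodromy $h$ acts by $u\mapsto \exp(2\pi i/e)u$. The eigenvalues of $A(h)$ have the form $j/e$ with $|j|\leq \frac{e-1}{2}$. The component of $s$ in the corresponding eigenspace is $u^j$ times a function of $z$, and its pole has order at most $\frac{e-1}{2}$ exactly when this function is holomorphic. Hence the local sections of $E_{\rho}(f)$ are
\begin{equation}\label{eq:local}
s=z^{A(h)}\sigma(z), \ \ \mbox{ with } \sigma \mbox{ holomorphic.}
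\end{equation}
In particular, differentiation in flat frames defines a logarithmic connection on $E_{\rho}(f)$, with residue $A(h)$ in the frame $z^{A(h)}$.

Since $\rho(G)$ and $z^{A(h)}$ lie in $H$, the bundle $E_{\rho}(f)$ is associated to a principal $H$-bundle $P(f)$. The local sections of $P(f)$ are the $G$-equivariant holomorphic maps $Y$ to $H$, defined off the ramification points, such that $z^{-A(h)}Y$ extends holomorphically as a map to $H$ at each of these points. The adjoint bundle $\ad P(f)$ is the subbundle of $\End E_{\rho}(f)$ which has fibre $\fh$ in every flat frame. These bundles vary algebraically with $f$. Therefore the numbers
$$
h_{\rho}(\bg):=\min_{f\in \cH(\bg)} h^0\bigl(\PP^1,E_{\rho}(f)(-1)\bigr) \ \ \mbox{ and } \ \ \delta_{\rho}(\bg):=\min_{f\in \cH(\bg)} h^1\bigl(\PP^1,\ad P(f)\bigr)
$$
are attained on a dense open subset of $\cH(\bg)$.

\vskip 3pt

Suppose that $\rho$ is the permutation representation on $G/G_1$ for a subgroup $G_1$, and let $f_1\colon X_1=X/G_1\rightarrow \PP^1$ be the corresponding odd cover. A ramification point of $f_1$ of index $e$ contributes the local generators $z^{j/e}$ with $|j|\leq \frac{e-1}{2}$ to the direct image of $\cO_{X_1}(\frac12R_{f_1})$. Comparing with (\ref{eq:local}), we see that this direct image is $E_{\rho}(f)$. Consequently
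\begin{equation}\label{eq:push}
H^0(X_1,\eta_{f_1})\cong H^0\bigl(\PP^1,E_{\rho}(f)(-1)\bigr).
\end{equation}

\subsection{The topological type of $P(f)$.}\label{subsec:type}
We recall Grothendieck's classification \cite{Gr}. Let $H$ be a connected reductive group with maximal torus $T$. Every holomorphic principal $H$-bundle $P$ on $\PP^1$ is induced from $\cO_{\PP^1}(1)$ by a cocharacter $\mu\colon \bC^*\rightarrow T$. The topological type of $P$ is the class of $\mu$ in $\pi_1(H)$. If $\mu_1,\ldots,\mu_n$ are the weights of $\mu$ on a representation $V$, the associated vector bundle is $E=\bigoplus_i\cO_{\PP^1}(\mu_i)$, so that
\begin{equation}\label{eq:weights}
h^0\bigl(\PP^1,E(-1)\bigr)=\sum_{i=1}^n\max(\mu_i,0).
\end{equation}
Similarly, summing over the roots $\alpha$ of $H$, one has
\begin{equation}\label{eq:ad}
\ad P=\bigl(\mathrm{Lie}(T)\otimes \cO_{\PP^1}\bigr)\oplus \bigoplus_{\alpha}\cO_{\PP^1}\bigl(\langle \alpha,\mu\rangle\bigr).
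\end{equation}
Thus $H^1(\PP^1,\ad P)=0$ if and only if $\mu$ is minuscule.

\begin{proposition}\label{prop:type}
For $f\in \cH(\bg)$, the topological type of $P(f)$ is $o(\bg)^{\pm 1}$, the sign depending only on orientation conventions.
\end{proposition}

\begin{proof}
We may assume that $\infty$ is not a branch point. The fundamental group of the complement of the branch points in $\bC$ is freely generated by the standard loops. We lift the monodromy to $\widetilde H$ by sending the $j$-th loop to $\exp_{\widetilde H}\bigl(2\pi iA(g_j)\bigr)$. The resulting flat bundle extends across the $j$-th branch point by means of the frame $\exp_{\widetilde H}\bigl(A(g_j)\log z\bigr)$. This gives an $\widetilde H$-bundle on $\bC$ which lifts $P(f)_{|\bC}$.

Choose a continuous section of this $\widetilde H$-bundle and write it in a flat frame along a large circle. We obtain a path in $\widetilde H$ whose endpoints differ by the monodromy along the circle, that is, by $o(\bg)$. The flat frames of $P(f)$ extend over $\infty$, hence the image of this path in $H$ is a clutching loop for $P(f)$.
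\end{proof}

\begin{corollary}\label{cor:parity}
If $\rho$ is orthogonal, there is a homomorphism $\pi_1(H)\rightarrow \bZ/2\bZ$ which, for every $\bg$ and every $f\in \cH(\bg)$, sends $o(\bg)$ to the parity of $h^0\bigl(E_{\rho}(f)(-1)\bigr)$.
\end{corollary}

\begin{proof}
We take the homomorphism defined by pulling back to $H$ the double cover $\mathrm{Spin}(V)\rightarrow \mathrm{SO}(V)$. A cocharacter of $\mathrm{SO}(V)$ lifts to $\mathrm{Spin}(V)$ if and only if the sum of its positive weights is even. The claim now follows from (\ref{eq:weights}) and Proposition \ref{prop:type}.
\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:general} (1).} Let $\rho$ be the given permutation representation and let $\mu$ be a cocharacter defining the principal bundle of a $G$-cover in $\cH(\bg)$. If $o(\bg)\neq 1$, then $\mu\neq 0$ by Proposition \ref{prop:type}. Since $H\subseteq \mathrm{SO}(V)$, the weights of $\mu$ on $V$ are not all zero and their sum is zero. Hence one of them is positive, and we conclude by (\ref{eq:push}) and (\ref{eq:weights}).
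\hfill $\Box$

\section{The variation of the bundle with the branch points}\label{sect:variation}

We consider two ways of deforming a $G$-cover: moving one branch point, and creating a pair of new ones. They have the same effect on the principal bundle, which we describe first.

\subsection{Regluing a principal bundle along a circle.}
Let $H\subseteq \mathrm{GL}(V)$ be a connected reductive group such that the trace form is non-degenerate on its Lie algebra $\fh$, and let $P$ be a principal $H$-bundle on $\PP^1$. By Serre duality, $H^1(\ad P)$ is dual to $H^0(\ad P\otimes \omega)$.

We fix a coordinate disc $D=\{|z|<2\}$ centered at a point $p\in \PP^1$, a trivialization of $P$ over $D$ and an element $A\in \fh$. Let $D'\subseteq \PP^1$ be the complement of the closed disc $\{|z|\leq 1\}$. For $|t|<1$, the map
$$m_t(z):=\exp\Bigl(A\cdot \log\bigl(1-\tfrac{t}{z}\bigr)\Bigr)\in H$$
is single valued and holomorphic on the annulus $D\cap D'$. We glue $P_{|D'}$ to the trivial bundle on $D$ by identifying a section $\sigma$ of the latter with the section $m_t\sigma$ of $P$. This produces a holomorphic family of principal bundles $P_t$ on $\PP^1$, with $P_0=P$. For $\varphi\in H^0(\ad P\otimes \omega)$ we denote by $\varphi(p)\in \fh$ the value at $p$ of the coefficient of $dz$ in the chosen trivialization.

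\begin{lemma}\label{lem:derivative}
Assume that $h^1(\ad P_t)$ is constant for $t$ near $0$, and let $\varphi\in H^0(\ad P\otimes \omega)$.

\vskip 3pt

\noindent (1) The section $\varphi$ extends to a holomorphic family $\varphi_t\in H^0(\ad P_t\otimes \omega)$. The derivative $\dot\varphi$ of $\varphi_{t|D'}$ at $t=0$ extends to a meromorphic section of $\ad P\otimes \omega$ on $\PP^1$, such that $\dot\varphi+\frac1z[A,\varphi]$ is holomorphic on $D$.

\vskip 3pt

\noindent (2) One has $\tr\bigl(A\cdot \varphi(p)\bigr)=0$.
\end{lemma}

\begin{proof}
By Serre duality and Riemann--Roch, both $h^0(\ad P_t\otimes \omega)$ and $h^0(\ad P_t)$ are constant near $0$. By Grauert's theorem, all sections of $\ad P\otimes \omega$ and of $\ad P$ extend to holomorphic families. On the annulus we can write $\varphi_t=m_t\sigma_tm_t^{-1}$, where $\sigma_t$ is a holomorphic family of $\fh$-valued forms on $D$ with $\sigma_0=\varphi$. The derivative of $m_t$ at $t=0$ is $-A/z$, hence
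$$\dot\varphi=\dot\sigma-\frac{1}{z}[A,\varphi].$$
This proves (1).

\vskip 3pt

The same computation attaches to $\psi\in H^0(\ad P)$ a meromorphic section $\dot\psi$ of $\ad P$, holomorphic away from $p$ and with polar part $-\frac1z[A,\psi(p)]$. The only possible pole of the rational $1$-form $\tr(\dot\psi\cdot \varphi)$ is $p$, so its residue there vanishes. This gives
\begin{equation}\label{eq:residue}
0=\tr\bigl([A,\psi(p)]\cdot \varphi(p)\bigr)=\tr\bigl(A\cdot [\psi,\varphi](p)\bigr)
\end{equation}
for all $\psi$ and $\varphi$. We now take for $\psi$ the section of the first summand in (\ref{eq:ad}) defined by the cocharacter $\mu$. It acts on the summand indexed by $\alpha$ as the scalar $\langle \alpha,\mu\rangle$. Only the summands with $\langle \alpha,\mu\rangle\geq 2$ contribute to $H^0(\ad P\otimes \omega)$. Thus $\varphi\mapsto [\psi,\varphi]$ is an automorphism of this space, and (2) follows from (\ref{eq:residue}).
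\end{proof}

\subsection{Moving a branch point.}\label{subsec:move}
Let $f$ be a $G$-cover and let $D$ be a coordinate disc whose center $p$ is the only branch point it contains. Let $h$ be the local monodromy at a point above $p$ and put $A:=A(h)$. We trivialize $P(f)$ over $D$ by the frame $z^A$. For $|t|<1$, let $f_t$ be the $G$-cover which agrees with $f$ over $D'$ and whose only branch point in $D$ is $z=t$. The sections of $P(f_t)$ over $D$ are the maps
$$(z-t)^A\sigma=z^A\cdot m_t\sigma,$$
with $\sigma\colon D\rightarrow H$ holomorphic. Therefore $P(f_t)\cong P(f)_t$. The same description holds for the frame bundle of $E_{\rho}(f)$, with $H$ replaced by $\mathrm{GL}(V)$.

\subsection{Creating a pair of branch points.}\label{subsec:pair}
Assume now that $D$ contains no branch point of $f$. We choose a sheet of $f$ over $D$ and use the corresponding flat frame to trivialize $P(f)$. We also choose $h\in C$ and put $A:=A(h)$. For $0<|t|<1$, we cut $X$ above the segment $[0,t]$ and glue it back in such a way that, with respect to the chosen sheet, the monodromy is $h$ around $t$ and $h^{-1}$ around $0$. The result is a $G$-cover $f_t$ which agrees with $f$ over $D'$. If $f$ is described by $\bg$ with respect to the chosen sheet, then $f_t\in \cH(\bg*h)$. For an arbitrary choice of the sheet of a cover $f\in \cH(\bg)$, we have $f_t\in \cH(\bg*h')$ for a conjugate $h'$ of $h$.

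The multivalued map $m_t=(z-t)^{A(h)}z^{A(h^{-1})}$ has the local behaviour prescribed by (\ref{eq:local}) at both new branch points. Hence the sections of $P(f_t)$ over $D$ are the maps $m_t\sigma$ with $\sigma$ holomorphic, and once more $P(f_t)\cong P(f)_t$. In other words, when the two branch points collide, the limit of $P(f_t)$ is $P(f)$.

\begin{proposition}\label{prop:stabilize}
If $\bg'$ is a stabilization of $\bg$, then
$$h_{\rho}(\bg')\leq h_{\rho}(\bg) \ \ \mbox{ and } \ \ \delta_{\rho}(\bg')\leq \delta_{\rho}(\bg).$$
If $\rho$ is orthogonal, then $h^0\bigl(E_{\rho}(f)(-1)\bigr)\equiv h_{\rho}(\bg) \bmod 2$ for every $f\in \cH(\bg')$.
\end{proposition}

\begin{proof}
For the inequalities we may assume that $\bg'=\bg*h$. We carry out the construction above starting from a general cover in $\cH(\bg)$ and apply semicontinuity. The statement about the parity follows from (\ref{eq:o_stable}) and Corollary \ref{cor:parity}.
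\end{proof}

The bundles attached to the trivial $G$-cover are trivial. We obtain that the theta-null is non-zero on every Harbater--Mumford component:

\begin{corollary}\label{cor:HM}
Let $\bg=(h_1,h_1^{-1},\ldots,h_k,h_k^{-1})$ with $h_1,\ldots,h_k\in C$. Then $h_{\rho}(\bg)=0$ for every representation $\rho$. In particular, $H^0(X,\eta_f)=0$ for a general $f\in \cH(\bg)$.
\end{corollary}

\section{Theta-nulls on the Hurwitz spaces of $3$-cycles}

In this section $G=A_n$ with $n\geq 5$, and $C$ is the class of $3$-cycles. We denote by $\rho_1$ the permutation representation on $\{1,\ldots,n\}$. The lifting invariant $\epsilon$ is defined for every tuple in $C$ with product one. It is not changed by stabilization, nor by regarding a tuple in a smaller alternating group as a tuple in $A_n$. We use Fried's classification \cite{Fr2} in the following form: \emph{if two such tuples generate $A_n$ and have the same length and the same lifting invariant, then they determine the same component of the Hurwitz space of $A_n$-covers.}

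\subsection{Four covers of genus at most one.}
We shall reach every component by stabilizing one of four short tuples. Put $a:=(1\,2\,3)$ and $b:=(1\,3\,4)$. Then $c:=(ab)^{-1}$ is also a $3$-cycle, and $a,b$ generate $A_4$. In the following table, $r_0$ is the length of the tuple $\bg_0$ and $s$ is the size of the orbit of the letter $1$ under the group $G_0$ generated by $\bg_0$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
\bg_0 & \ G_0\ & \ r_0\ & \ s\ & \ \epsilon\ & \ h_{\rho_1}(\bg_0)\\ \hline
\emptyset & 1 & 0 & 1 & +1 & 0\\
(a,b,c) & A_4 & 3 & 4 & -1 & 0\\
(a,a,a) & A_3 & 3 & 3 & +1 & 1\\
(a,b,c^{-1},c^{-1}) & A_4 & 4 & 4 & -1 & 1
\end{array}
\end{equation}

We verify the last two columns. The cover of degree $n$ defined by $\bg_0$ consists of a connected cover of degree $s$ and of $n-s$ copies of $\PP^1$. The latter do not contribute to (\ref{eq:push}). By the Hurwitz formula, the connected cover has genus $0$ in the first two rows and genus $1$ in the last two. In genus $0$ the theta characteristic has no sections, so (\ref{eq:serre}) gives $\epsilon=-1$ in the second row. The odd order lifts of $a$ and $c$ satisfy $\widehat a^{\,3}=1$ and $\widehat c^{\,-2}=\widehat c$, which gives $\epsilon$ in the last two rows. In these two cases the theta characteristic is odd by (\ref{eq:serre}). As the genus is $1$, it is the trivial bundle.

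\begin{lemma}\label{lem:reach}
Each component $\widehat{\cH}_{n,r}^{\epsilon}$ has the form $\cH(\bg)$, where $\bg$ is a stabilization of the unique tuple $\bg_0$ in (\ref{eq:table}) which has lifting invariant $\epsilon$ and length $r_0\equiv r \bmod 2$.
\end{lemma}

\begin{proof}
Since $r\geq n-1\geq 4$, the integer $k:=\frac{r-r_0}{2}$ is non-negative. We claim that $s+2k\geq n$. In the first two rows $s+2k=r+1\geq n$. In the last two rows $s+2k=r$, and here $\epsilon\neq (-1)^r$, which forces $r\geq n$.

We can therefore choose $3$-cycles $h_1,\ldots,h_k$ one after the other, each of them enlarging the orbit of the letter $1$ by two letters, or by all the remaining letters if fewer than two are left. The tuple $\bg:=\bg_0*h_1*\cdots*h_k$ then generates a transitive group. A transitive group generated by $3$-cycles is $A_n$. Since $\bg$ has length $r$ and lifting invariant $\epsilon$, we conclude by Fried's classification.
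\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:absolute}.} Let $\bg_0$ and $\bg$ be as in Lemma \ref{lem:reach}. By (\ref{eq:push}), the number to be computed is $h_{\rho_1}(\bg)$. By Proposition \ref{prop:stabilize} it is at most $h_{\rho_1}(\bg_0)$ and has the same parity. Since $h_{\rho_1}(\bg_0)\leq 1$, the two numbers are equal. The rows of (\ref{eq:table}) with $\epsilon=(-1)^{r_0}$ are the first two, and the theorem follows.
\hfill $\Box$

\subsection{The Galois closure.}
When $r$ is odd and $\epsilon=-1$, the cover of degree $n$ does not account for the vanishing stated in Theorem \ref{thm:inner}. We use instead the permutation representation $\rho_2$ on the subsets of $\{1,\ldots,n\}$ with two elements.

\begin{lemma}\label{lem:pairs}
For $\bg_0=(a,b,c)$ one has $h_{\rho_2}(\bg_0)=1$.
\end{lemma}

\begin{proof}
We decompose the set of pairs into orbits under $A_4$. The pairs disjoint from $\{1,2,3,4\}$ are fixed. Those meeting this set in one letter form $n-4$ orbits, each isomorphic to $\{1,2,3,4\}$. All these orbits give covers of genus $0$, which do not contribute.

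The remaining orbit consists of the six pairs contained in $\{1,2,3,4\}$. It defines a connected cover $f'\colon Y\rightarrow \PP^1$ of degree $6$. Sending a pair to the partition of $\{1,2,3,4\}$ it determines, we factor $f'$ as a double cover $q\colon Y\rightarrow Z$ followed by a cyclic triple cover $f''\colon Z\rightarrow \PP^1$ with three branch points. The three branch cycles of $f''$ are equal, so $f''$ is the connected cover from the third row of (\ref{eq:table}), and $\eta_{f''}\cong \cO_Z$. The ramification indices of $f'$ being odd, $q$ is \'etale. Hence $\eta_{f'}\cong q^*\eta_{f''}\cong \cO_Y$, which has exactly one section.
\end{proof}

\noindent \emph{Proof of Theorem \ref{thm:inner}.} Let $\bg_0$ and $\bg$ be as in Lemma \ref{lem:reach} and let $\rho$ be the regular representation of $A_n$. By Proposition \ref{prop:stabilize}, the parity of $\eta_{\widehat f}$ on $\cH(\bg)$ is that of $h_{\rho}(\bg_0)$. An $A_n$-cover in $\cH(\bg_0)$ consists of $[A_n:G_0]$ isomorphic connected covers, so this index divides $h_{\rho}(\bg_0)$. The index is even if $\epsilon=+1$, and also if $n\geq 6$. This proves the first assertion.

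\vskip 3pt

If $r$ is even and $\epsilon=+1$, then $\bg_0$ is empty and $h_{\rho}(\bg)=0$ by Corollary \ref{cor:HM}. In the other cases we use that $\rho_1$ and $\rho_2$, being transitive permutation representations, are direct summands of $\rho$. Hence $E_{\rho_1}(\widehat f)$ and $E_{\rho_2}(\widehat f)$ are direct summands of $E_{\rho}(\widehat f)$. If $\epsilon\neq (-1)^r$, then $h^0\bigl(E_{\rho_1}(\widehat f)(-1)\bigr)$ is odd for every $\widehat f\in \cH(\bg)$, by (\ref{eq:table}) and Proposition \ref{prop:stabilize}. If $r$ is odd and $\epsilon=-1$, then $h^0\bigl(E_{\rho_2}(\widehat f)(-1)\bigr)$ is odd, by Lemma \ref{lem:pairs} and the same proposition. In either case $H^0(\widehat X,\eta_{\widehat f})\neq 0$ along the whole component.
\hfill $\Box$

\begin{remark}
The generic number of sections need not be the smallest one allowed by parity. For a $3$-cycle $h$, the endomorphism of $\bigwedge^k\bC^n$ induced by $A(h)$ as a derivation still has its eigenvalues in $\{0,\pm\frac13\}$. Hence $E_{\wedge^k\rho_1}=\bigwedge^kE_{\rho_1}$. If $\epsilon\neq(-1)^r$, then Theorem \ref{thm:absolute} shows that at a general point the orthogonal bundle $E_{\rho_1}$ is $\cO(1)\oplus \cO^{\oplus (n-2)}\oplus \cO(-1)$. Therefore $h_{\wedge^k\rho_1}(\bg)=\binom{n-2}{k-1}$, however large $r$ is.
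\end{remark}

\section{The general cover with many branch points}

We return to an arbitrary group $G$ and fix a representation $\rho\colon G\rightarrow \mathrm{GL}(V)$ of dimension $n$. We write $\delta=\delta_{\rho}$. Our aim is to show that $\delta(\bg)=0$ when $\bg$ generates $G$ and every class in $C$ appears often enough.

\subsection{A uniform bound.}
The following argument is standard in the study of isomonodromic deformations, compare \cite{Bol, BHH, LL}. We include it in the form needed here.

\begin{proposition}\label{prop:bound}
If $\bg$ generates $G$, then $\delta(\bg)\leq n^3$.
\end{proposition}

\begin{proof}
We decompose $V$ into irreducible representations $W$, and denote by $E_W(f)$ the corresponding summands of $E_{\rho}(f)$. Let $f\in \cH(\bg)$ be a cover at which all the numbers $h^1\bigl(\End E_W(f)\bigr)$ are minimal. We claim that consecutive degrees in the splitting type of $E:=E_W(f)$ differ by at most one.

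Otherwise there is an integer $d$ and a decomposition $E=F\oplus Q$ into non-zero bundles, such that all summands of $F$ have degree at least $d+2$ and all summands of $Q$ have degree at most $d$. Then the subbundle $Q^{\vee}\otimes F\otimes \omega$ of $\End E\otimes \omega$ is globally generated. Let $p$ be a branch point and let $A\in \End(E_p)$ be the residue at $p$ of the logarithmic connection on $E$. When $p$ is moved as in \ref{subsec:move}, the number $h^1(\End E)$ stays constant for small $t$, by semicontinuity and minimality. Applying Lemma \ref{lem:derivative} (2) to the group $\mathrm{GL}(W)$, we find that $\tr(AB)=0$ for all $B\in \Hom(Q_p,F_p)$. This means that $A(F_p)\subseteq F_p$.

Since this holds at every branch point, the second fundamental form of $F$ has no poles. It is thus a morphism $F\rightarrow Q\otimes \omega$, which is zero for degree reasons. Hence $F$ is preserved by the connection. As $\bg$ generates $G$, this contradicts the irreducibility of $W$ and proves the claim.

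\vskip 3pt

Any two degrees in the splitting type of $E$ therefore differ by less than $\dim W$, and $h^1(\End E)\leq (\dim W)^3$. The Lie algebra $\fh$ is an $H$-submodule of $\bigoplus_W\End(W)$, hence a direct summand, since $H$ is reductive. So $\ad P(f)$ is a direct summand of $\bigoplus_W\End E_W(f)$, and $h^1\bigl(\ad P(f)\bigr)\leq \sum_W(\dim W)^3\leq n^3$.
\end{proof}

\subsection{Lowering $\delta$ by stabilization.}
We now come to the main step.

\begin{proposition}\label{prop:lower}
Let $\ell:=\dim \fh$. If $\delta(\bg)>0$, there is a stabilization $\bg'$ of $\bg$ by at most $\ell$ pairs such that $\delta(\bg')<\delta(\bg)$.
\end{proposition}

\begin{proof}
Put $\delta_0:=\delta(\bg)>0$ and suppose that the conclusion fails. By Proposition \ref{prop:stabilize}, we then have $\delta(\bg')=\delta_0$ for all stabilizations $\bg'$ by at most $\ell$ pairs. For $0\leq j\leq \ell$, let $\cS_j$ be the set of $G$-covers $f$ with $h^1\bigl(\ad P(f)\bigr)=\delta_0$ which belong to $\cH(\bg')$ for some stabilization $\bg'$ of $\bg$ by at most $j$ pairs.

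Suppose that $f\in \cS_j$ with $j<\ell$, and let $f_t$ be obtained from $f$ as in \ref{subsec:pair}, for any choice of the point $p$, of the sheet and of $h\in C$. For small $t\neq 0$ the number $h^1\bigl(\ad P(f_t)\bigr)$ is at most $\delta_0$ by semicontinuity, and at least $\delta_0$ by our assumption. Hence $f_t\in \cS_{j+1}$, and Lemma \ref{lem:derivative} applies to this family.

\vskip 3pt

Let $\fm_1\subseteq \fh$ be the span of the endomorphisms $A(h)$ for $h\in C$, and define inductively $\fm_{i+1}:=\fm_i+[\fm_i,\fm_1]$. By Lemma \ref{lem:group} this sequence increases strictly until it reaches $\fh$, so $\fm_{\ell}=\fh$. We prove the following statement by induction on $i=1,\ldots,\ell$.

\vskip 4pt

\noindent $(*)_i$ \ \emph{Let $f\in \cS_{\ell-i}$ and $\varphi\in H^0\bigl(\ad P(f)\otimes \omega\bigr)$. Then at every point $p$ which is not a branch point of $f$, and in every flat frame at $p$, one has $\tr\bigl(B\cdot \varphi(p)\bigr)=0$ for all $B\in \fm_i$.}

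\vskip 4pt

For $i=1$, we create a pair of branch points at $p$, using the given frame and an arbitrary $h\in C$. Lemma \ref{lem:derivative} (2) gives $\tr\bigl(A(h)\cdot \varphi(p)\bigr)=0$, as required.

\vskip 3pt

Assume that $(*)_i$ holds for some $i<\ell$. Let $f\in \cS_{\ell-i-1}$, and fix $\varphi$, a point $p$ and a flat frame at $p$. Given $h\in C$ and $B\in \fm_i$, we form the covers $f_t$ and extend $\varphi$ to a family $\varphi_t$ as in Lemma \ref{lem:derivative} (1). For small $t\neq 0$ we have $f_t\in \cS_{\ell-i}$. Moreover $f_t$ and $f$ agree over the annulus $D\cap D'$, so there the chosen frame is also a flat frame for $f_t$. Applying $(*)_i$ to $f_t$, we obtain that
$$\tr(B\cdot \varphi_t)=0 \ \mbox{ on } D\cap D'.$$
We differentiate this identity at $t=0$. The meromorphic form $\tr(B\cdot \dot\varphi)$ vanishes on the annulus, hence on all of $D$. In particular its residue at $p$ is zero. By Lemma \ref{lem:derivative} (1) this reads
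$$0=\tr\bigl(B\cdot [A(h),\varphi(p)]\bigr)=\tr\bigl([B,A(h)]\cdot \varphi(p)\bigr).$$
Thus $\varphi(p)$ is orthogonal to $[\fm_i,\fm_1]$. It is also orthogonal to $\fm_i$, because $\cS_{\ell-i-1}\subseteq \cS_{\ell-i}$. This proves $(*)_{i+1}$.

\vskip 3pt

Finally, let $f\in \cS_0$ be a general cover in $\cH(\bg)$. The trace form is non-degenerate on $\fm_{\ell}=\fh$, so $(*)_{\ell}$ shows that $H^0\bigl(\ad P(f)\otimes \omega\bigr)=0$. By Serre duality $\delta_0=0$, which is a contradiction.
\end{proof}

Since $\ell\leq n^2$, Propositions \ref{prop:bound} and \ref{prop:lower} together give the following.

\begin{corollary}\label{cor:rigid}
If $\bg$ generates $G$, it has a stabilization $\bg'$ by at most $n^5$ pairs with $\delta(\bg')=0$.
\end{corollary}

\subsection{Components with many branch points.}
It remains to see that every sufficiently long tuple is equivalent to such a stabilization. We use the theorem of Conway--Parker and Fried--V\"olklein \cite[Appendix]{FV}, in the general form due to Ellenberg, Venkatesh and Westerland and proved in \cite[Theorem 3.1]{W}.

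Let $U$ be the group with generators $[h]$ for $h\in C$ and relations $[h][h'][h]^{-1}=[hh'h^{-1}]$. It has a natural homomorphism onto $G$, with central kernel. Each element of $U$ has a \emph{multidegree}, which counts with signs the generators from each conjugacy class in $C$. For a tuple $\bg$ with entries in $C$ and arbitrary product, we set $\Pi(\bg):=[g_1]\cdots[g_r]\in U$. The theorem states that \emph{there is a constant $M$ such that $\Pi$ induces a bijection from the braid orbits of tuples which generate $G$ and contain each class of $C$ at least $M$ times, onto the set of elements of $U$ whose multidegree has all its coordinates at least $M$.}

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{thm:general} (2).} Let $\rho$ be the given permutation representation, and put $k:=n^5$ and $N:=M+2k$. There are only finitely many choices for $C$ and for the action, so by taking the maximum we obtain a constant depending only on $G$.

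For $h\in C$, the element $\zeta_h:=[h][h^{-1}]\in U$ is central. Hence it does not change when $h$ is replaced by a conjugate, or by $h^{-1}$. Let $h_1,\ldots,h_m$ represent the conjugacy classes in $C$ up to inversion. Given a tuple $\bg$ as in the statement, the element
$$\Pi(\bg)\cdot \zeta_{h_1}^{-k}\cdots \zeta_{h_m}^{-k}\in U$$
maps to $1\in G$, and all coordinates of its multidegree are at least $M$. It is therefore equal to $\Pi(\bg_0)$ for a tuple $\bg_0$ which generates $G$ and has product one.

By Corollary \ref{cor:rigid}, some stabilization of $\bg_0$ by at most $k$ pairs has $\delta=0$. We add further pairs until each of the $m$ classes has been used exactly $k$ times. By Proposition \ref{prop:stabilize}, the resulting tuple $\bg'$ still satisfies $\delta(\bg')=0$. Moreover $\Pi(\bg')=\Pi(\bg)$, so $\bg'$ and $\bg$ lie in the same braid orbit. We conclude that $\delta(\bg)=0$.

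\vskip 3pt

By \ref{subsec:type}, the principal bundle of a general cover in $\cH(\bg)$ is thus defined by a minuscule cocharacter $\mu$. By Proposition \ref{prop:type}, either $\mu$ or $-\mu$ represents $o(\bg)$. These two cocharacters have the same weights on $\bC^n$, because $H\subseteq \mathrm{SO}_n(\bC)$. The formula now follows from (\ref{eq:push}) and (\ref{eq:weights}). If $o(\bg)=1$, then $\mu=0$, which together with part (1) gives the last assertion.
\hfill $\Box$

\begin{remark}\label{rem:hesse}
We close with an example in which the obstruction is not detected by parities. Let $\Gamma\subseteq \mathrm{U}(3)$ be the Hessian reflection group of order $648$. It is generated by complex reflections of order $3$, and it contains the Heisenberg group of order $27$. In particular the scalar matrix $\xi:=\exp(2\pi i/3)$ is a commutator in $\Gamma$. We take $G:=\Gamma/\langle\xi\rangle$, let $C$ be the image of the set of reflections, and let $\rho$ be the representation of $G$ on $\mathfrak{sl}_3$ by conjugation.

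A reflection in $\Gamma$ has the form $\gamma=\exp(\pm 2\pi i\,\varpi/3)$, with $\varpi$ a projector of rank one. For its image $h\in C$ we have $A(h)=\pm\frac13\ad(\varpi)$, since this endomorphism has its eigenvalues in $\{0,\pm\frac13\}$. Hence $H_{\rho}\subseteq \mathrm{PGL}_3(\bC)$, and the exponential of $2\pi iA(h)$ in the universal cover $\mathrm{SL}_3(\bC)$ is $\exp(\mp 2\pi i/9)\cdot \gamma$.

Expanding a commutator, we write $\xi$ as a product of reflections in which the two signs occur equally often. This gives a tuple in $C$ with product one, whose invariant $o_{\rho}$ maps to $\xi\in \pi_1\bigl(\mathrm{PGL}_3(\bC)\bigr)$. We concatenate two copies of it, and let $\bg$ be any stabilization of the result which generates $G$. For every representation the invariant $o(\bg)$ is then a square. By Corollary \ref{cor:parity}, for $f\in \cH(\bg)$ the theta characteristics of $X$ and of all its quotients $X/G_1$ are even.

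On the other hand, $o_{\rho}(\bg)$ maps to $\xi^2\neq 1$. As in the proof of Theorem \ref{thm:general} (1), the bundle $E_{\rho}(f)(-1)$ has a non-zero section. Every irreducible summand of $\rho$ occurs in the regular representation, so $H^0(X,\eta_f)\neq 0$ for all $f\in \cH(\bg)$.
\end{remark}

\end{document}
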